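\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\fch}{{\mathbf 1}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\de}{\partial_{\mathbf e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Penalization and the Neumann problem for L\'evy-type operators: a short proof by It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rozkosz and S\l omi\'nski proved that an explicit functional of a reflected jump diffusion is a viscosity solution of a nonlocal Neumann problem in a convex domain, and that it is the locally uniform limit of solutions of penalized equations. We give a short proof of this theorem. One identity, obtained from It\^o's formula, holds for both the penalized and the reflected process. It reduces the convergence of the boundary terms to the convergence of occupation measures, and the latter follows from It\^o's formula for a smoothed projection. The Skorokhod topology and approximation of paths are not needed. The proof also covers L\'evy measures with only a first moment, and unbounded Neumann data.
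\end{abstract}

{\small\noindent{\bf Keywords:} Nonlocal Neumann problem, reflected SDE with jumps, penalization, occupation measure, viscosity solution.
\smallskip\\
{\bf AMS MSC 2010:} 60H30, 35J25}

\section{Introduction}

Fix $\lambda>0$ and a bounded convex domain $D\subset\BR^d$ of class $C^2$. Write $\Pi$ for the projection onto $\bar D$, $\rho(x)=|x-\Pi(x)|$, and $\nn$ for the inward unit normal on $\partial D$. On $D^c$ put $\ee(x)=-\nn(\Pi(x))$ and $\de=\ee\cdot\nabla$. This paper concerns the Neumann problem
\begin{equation}
\label{eq1.1}
\lambda u-Lu=f\quad\mbox{in }D,\qquad \de u=g\quad\mbox{in }D^c,
\end{equation}
and its penalized version
\begin{equation}
\label{eq1.2}
\lambda u_n-Lu_n+n\rho\,(\de u_n-g)=f\quad\mbox{in }\BR^d,
\end{equation}
in which the term containing $\rho$ is zero on $\bar D$. Here $L=\LL+\II$, where
\begin{align*}
\LL\phi(x)&=\tfrac12\mbox{Tr}\big(\sigma\sigma^T(x)\nabla^2\phi(x)\big)+b(x)\cdot\nabla\phi(x),\\
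\II\phi(x)&=\int_{\BR^d}\big(\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\fch_{\{|z|<1\}}\big)\,\nu(dz),
\end{align*}
$\sigma,b$ are bounded and Lipschitz, and $\nu$ is a L\'evy measure.

For $\nu=0$, a probabilistic formula for the viscosity solution of the Neumann problem is given in \cite{PZ}, and penalization is studied in \cite{BMZ}. For $\nu\ne0$, Barles, Georgelin and Jakobsen \cite{BGJ} defined viscosity solutions of (\ref{eq1.1}). For bounded Lipschitz $g$ they proved comparison theorems and obtained solutions as limits of penalized problems. Rozkosz and S\l omi\'nski \cite{RS} then found the formula
\begin{align}
\label{eq1.3}
u(x)&=E\int_{[0,\infty)}e^{-\lambda t}\big(f(X^x_t)\,dt+g(X^x_t)\,d\|K^x\|_t\big)\nonumber\\
&\quad+E\sum_{t\ge0}e^{-\lambda t}\int_0^{|\Delta K^x_t|}\big(g(X^x_t-s\nn(X^x_t))-g(X^x_t)\big)\,ds,
\end{align}
where $(X^x,K^x)$ solves the reflected SDE associated with $L$. Its counterpart for (\ref{eq1.2}) is
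\begin{equation}
\label{eq1.4}
u_n(x)=E\int_0^\infty e^{-\lambda t}(f+n\rho g)(X^{x,n}_t)\,dt,
\end{equation}
where $X^{x,n}$ solves the penalized SDE. Their main result \cite[Theorem 4.5, Propositions 4.10 and 4.13]{RS} is the following. Suppose that $\int_{|z|\ge1}|z|^p\,\nu(dz)<\infty$ for some $p>1$, that $f,g$ are continuous, $f=O(|x|^p)$ and $g$ is bounded. Then $u$ and $u_n$ are continuous viscosity solutions of (\ref{eq1.1}) and (\ref{eq1.2}), and $u_n\to u$ uniformly on compact sets. No moment is needed when $f$ is bounded and $g=0$.

The difficulty comes from jumps that leave $\bar D$. After such a jump the reflected process returns at once, whereas the penalized one travels back along a normal. (The penalization result of \cite{MR} excludes these jumps.) The proof in \cite{RS} starts from the convergence theory of \cite{LS1,LS2,Sl}. It adds a limit theorem for boundary integrals, proved by approximating paths by step functions, and $L^p$-estimates for the variation of the reflection and penalty terms.

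We prove all the assertions above without these tools, and we allow $p\ge1$ and $g=O(|x|^{p-1})$ (Theorems \ref{th4.1} and \ref{th4.3}, Proposition \ref{prop4.4}). Put $u_\infty=u$. For every $n\le\infty$ we write $u_n(x)=\mu^x_n(f)+\beta^x_n(g)$, with an occupation measure $\mu^x_n$ on $\BR^d$ and a measure $\beta^x_n$ on $D^c$. It\^o's formula gives
\begin{equation}
\label{eq1.5}
\phi(x)=\mu^x_n(\lambda\phi-L\phi)+\beta^x_n(\de\phi),
\end{equation}
and the form of this identity does not depend on $n$. The functions $\de\phi$ approximate every compactly supported continuous function on $D^c$, so the convergence of $\mu^x_n$ forces that of $\beta^x_n$. A single choice $\phi=\mbox{const}+(1+|x|^2)^{p/2}$ supplies all the integrability. To see that $\mu^x_n$ converges, we apply It\^o's formula to $|Q(X^x)-Q(X^{y,n})|^2$, where $Q$ is a smoothed projection onto a slightly enlarged domain. Finally, $u$ inherits the viscosity property from $u_n$.

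Several ingredients are known. Identities like (\ref{eq1.5}) are called basic adjoint relations; see \cite{HW,KS}. Testing with a function having a prescribed normal derivative is a classical way to control the reflection term \cite{LSz}, and is used for that purpose in \cite{RS}. Integration along the segment of a jump is the device behind the Marcus integral \cite{KPP}. The use of $|x-y|^2$ in convex domains goes back to \cite{Ta}, and the contraction property of $\Pi$ drives the comparison proof in \cite[Section 3]{BGJ}. Unbounded data are handled by Pratt's argument \cite{Pra}. Section \ref{sec4.2} follows the usual stability argument for viscosity solutions \cite{BI,BGJ}. Our contribution is the reduction of the boundary term through (\ref{eq1.5}) and Lemma \ref{lem2.1}, and the direct comparison of the two processes through Lemma \ref{lem2.2}.

As in \cite{RS}, what is proved is that (\ref{eq1.3}) defines a viscosity solution. Uniqueness is quoted there from \cite{BGJ}, and we neither use nor reprove it. We also do not treat the limit theorems of \cite{RS} for general driving paths, or the applications to stability.

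\section{Two test functions}
\label{sec2}

After a translation we may assume that $0\in D$. We write $\jb{x}=(1+|x|^2)^{1/2}$. The letters $c,C$ denote positive constants that do not depend on $n$, $\ve$ or the starting points.

The map $\Pi$ is $1$-Lipschitz, so $\ee$ is Lipschitz on $D^c$. For $x\in D^c$ we have $x=\Pi(x)+\rho(x)\ee(x)$, and $\Pi$ and $\ee$ are constant on the ray $\Pi(x)+s\ee(x)$, $s\ge0$. By convexity,
\begin{equation}
\label{eq2.1}
(\Pi(x)-y)\cdot\ee(x)\ge0,\qquad x\in D^c,\ y\in\bar D.
\end{equation}
Taking $y=r\ee(x)$, where $B(0,r)\subset D$, gives
\begin{equation}
\label{eq2.2}
x\cdot\ee(x)\ge r+\rho(x)\ge c\jb{x},\qquad x\in D^c.
\end{equation}

\begin{lemma}
\label{lem2.1}
For every $h\in C_c(D^c)$ and $\ve>0$ there is $\phi\in C^2_c(\BR^d)$ such that $|\de\phi-h|\le\ve$ on $D^c$.
\end{lemma}
\begin{proof}
By uniform approximation we may assume that $h\in C^1_c(\BR^d)$. Let $h=0$ on $\{\rho\ge R\}$. For small $s_0>0$, the map $\Psi(z,s)=z+s\ee(z)$ is a $C^1$-diffeomorphism of $\partial D\times(-s_0,\infty)$ onto an open set containing $D^c$. Indeed, $z$ and $s$ are recovered as the nearest boundary point and the signed distance, and the Jacobian is $\prod_i(1+s\kappa_i(z))>0$, because the principal curvatures $\kappa_i$ are bounded and nonnegative (cf. \cite[Section 14.6]{GT}).

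Choose $\chi\in C^1_c(-s_0,\infty)$ with $\chi=1$ on $[0,R]$ and $R\|h\|_\infty|\chi'|\le\ve/2$ on $[0,\infty)$. Put
\[
G(\Psi(z,s))=\chi(s)\int_0^sh(\Psi(z,t))\,dt,
\]
and $G=0$ off the range of $\Psi$. Then $G\in C^1_c(\BR^d)$. On $D^c$ the operator $\de$ is differentiation in $s$, so $|\de G-h|\le\ve/2$ there. Take for $\phi$ a mollification of $G$ with $|\nabla\phi-\nabla G|\le\ve/2$.
\end{proof}

\begin{lemma}
\label{lem2.2}
For every $\ve\in(0,1]$ there is a map $Q\in C^2_b(\BR^d;\BR^d)$ such that
\begin{enumerate}[\rm(i)]
\item $Q$ is $1$-Lipschitz, and $Q(x)=x$ if $\rho(x)\le\ve$;
\item $|\de Q|\le1$ and $(Q(x)-Q(y))\cdot\de Q(x)\ge-C\ve$ for $x\in D^c$, $y\in\BR^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Pi_\ve$ be the projection onto the compact convex set $\{\rho\le2\ve\}$. It is the identity on this set, and $\Pi_\ve=\Pi+2\ve\ee$ on $\{\rho\ge2\ve\}$. Let $\eta$ be a smooth even probability density supported in the unit ball, and put
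\[
Q(x)=\int\Pi_\ve(x+\ve w)\,\eta(w)\,dw.
\]
Then $Q\in C^2_b$, (i) holds, and $|Q-\Pi|\le3\ve$. The bound $|\de Q|\le1$ follows from (i).

Fix $x\in D^c$, let $x'=x+\ve w$ with $|w|\le1$, and consider for $t>0$ the quotient
\[
t^{-1}\big(\Pi_\ve(x'+t\ee(x))-\Pi_\ve(x')\big),
\]
whose norm is at most $1$. If $\rho(x')<2\ve$, it equals $\ee(x)$ for small $t$. If $\rho(x')\ge2\ve$, then $\Pi_\ve(x')=\Pi_\ve(x'+t\ee(x'))$, so its norm is at most $|\ee(x)-\ee(x')|\le C\ve$. Integrating in $w$ and letting $t\downarrow0$, we find $\kappa\in[0,1]$ such that $|\de Q(x)-\kappa\ee(x)|\le C\ve$. By (\ref{eq2.1}),
\[
(Q(x)-Q(y))\cdot\ee(x)\ge(\Pi(x)-\Pi(y))\cdot\ee(x)-6\ve\ge-6\ve.
\]
Since $Q$ is bounded uniformly in $\ve$, (ii) follows.
\end{proof}

\section{Penalized and reflected SDEs}
\label{sec3}

Until Proposition \ref{prop4.4} the following hypotheses are in force.
\begin{enumerate}
\item[(A1)] The coefficients $\sigma,b$ are bounded and Lipschitz on $\BR^d$.
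\item[(A2)] $\nu(\{0\})=0$ and $\int(1\wedge|z|^2)\,\nu(dz)<\infty$.
\item[(A3)] $\int_{|z|\ge1}|z|^p\,\nu(dz)<\infty$ for a fixed $p\ge1$.
\end{enumerate}
Let $W$ be a Wiener process in $\BR^d$ and $N$ an independent L\'evy process with generator $\II$ and $N_0=0$. The filtration satisfies the usual conditions. For $x\in\BR^d$ and $n\in\BN\cup\{\infty\}$, the c\`adl\`ag adapted pair $(X,K)=(X^{x,n},K^{x,n})$ solves
\begin{equation}
\label{eq3.1}
X_t=Y_t+K_t,\qquad Y_t=x+\int_0^t\sigma(X_s)\,dW_s+\int_0^tb(X_s)\,ds+N_t,
\end{equation}
with $K$ specified as follows. We set $K_{0-}=0$ and write $\|K\|_t$ for the variation of $K$ on $[0,t]$, including the jump $|K_0|$ at time $0$.
\begin{itemize}
\item If $n<\infty$, then $K_t=-n\int_0^t(X_s-\Pi(X_s))\,ds$.
\item If $n=\infty$, then $X$ stays in $\bar D$, $K$ has locally finite variation, $K_0=\Pi(x)-x$, the measure $d\|K\|$ is carried by $\{t:X_t\in\partial D\}$, and $dK_t=\nn(X_t)\,d\|K\|_t$. This is the pair $(X^x,K^x)$ in (\ref{eq1.3}).
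\end{itemize}
Under (A1) and (A2), each of these equations has a pathwise unique strong solution. For $n<\infty$ the coefficients are Lipschitz, and $X$ is a strong Markov process \cite[Theorems V.7 and V.32]{Pr}. For $n=\infty$ and $x\in\bar D$ see \cite[Theorem 5]{Sl} or \cite{La}; for $x\notin\bar D$ one starts from $\Pi(x)$ and adds $\Pi(x)-x$ to $K$. These facts and It\^o's formula are all that we take from the theory of SDEs.

In both cases, for $d\|K\|$-almost every $t$ and all $\theta\in[0,1]$,
\begin{equation}
\label{eq3.2}
X_t-\theta\Delta K_t\in D^c,\qquad dK_t=-\ee(X_t-\theta\Delta K_t)\,d\|K\|_t.
\end{equation}
For $n=\infty$ this holds because $X_t-\theta\Delta K_t$ lies on the outward normal ray at $X_t$. Put
\[
A_t(h)=\int_{[0,t]}e^{-\lambda s}\int_0^1h(X_s-\theta\Delta K_s)\,d\theta\,d\|K\|_s,
\]
and define measures on $\BR^d$ and on $D^c$, respectively, by
\[
\mu^x_n(h)=E\int_0^\infty e^{-\lambda t}h(X_t)\,dt,\qquad\beta^x_n(h)=EA_\infty(h).
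\]
For $n<\infty$ we have $d\|K\|_t=n\rho(X_t)\,dt$, so
\begin{equation}
\label{eq3.3}
\beta^x_n(h)=n\,\mu^x_n(\rho h).
\end{equation}

\subsection{The adjoint relation}

Let $\TT$ be the space of $\phi\in C^2(\BR^d)$ such that $|\nabla\phi|+|\nabla^2\phi|\le C_\phi\jb{\cdot}^{p-1}$ for some $C_\phi$. Such $\phi$ is $O(\jb{x}^p)$, and $L\phi$ is continuous with
\begin{equation}
\label{eq3.4}
|L\phi(x)|\le CC_\phi\jb{x}^{p-1}.
\end{equation}
To see this, use Taylor's formula for $|z|<1$, and for $|z|\ge1$ use (A3) and the bound $|\phi(x+z)-\phi(x)|\le CC_\phi\jb{x}^{p-1}|z|^p$. If $\phi\in C^2_b$, then $L\phi$ is bounded.

We need It\^o's formula in the following form. Let $X=Y+K$ in any dimension, where $Y$ is a semimartingale and $K$ has locally finite variation, with $K_{0-}=0$. Then for $\phi\in C^2$,
\begin{align}
\label{eq3.5}
\phi(X_t)&=\phi(Y_0)+\int_0^t\nabla\phi(X_{s-})\cdot dY_s+\frac12\sum_{i,j}\int_0^t\partial_{ij}\phi(X_s)\,d[Y^i,Y^j]^c_s\nonumber\\
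&\quad+\sum_{0<s\le t}\big(\phi(X_{s-}+\Delta Y_s)-\phi(X_{s-})-\nabla\phi(X_{s-})\cdot\Delta Y_s\big)\nonumber\\
&\quad+\int_{[0,t]}\int_0^1\nabla\phi(X_s-\theta\Delta K_s)\,d\theta\cdot dK_s.
\end{align}
This is the usual formula \cite[Theorem II.33]{Pr}, with each jump split at the point $X_{s-}+\Delta Y_s=X_s-\Delta K_s$ and its second part written as
\[
\phi(X_s)-\phi(X_s-\Delta K_s)=\int_0^1\nabla\phi(X_s-\theta\Delta K_s)\,d\theta\cdot\Delta K_s.
\]
Apply it to (\ref{eq3.1}) and $\phi\in\TT$. After compensating the jumps of $N$, the three terms driven by $Y$ add up to $\int_0^tL\phi(X_s)\,ds$ plus a local martingale. Multiplying by $e^{-\lambda t}$ and using (\ref{eq3.2}), we get
\begin{equation}
\label{eq3.6}
e^{-\lambda t}\phi(X_t)+\int_0^te^{-\lambda s}(\lambda-L)\phi(X_s)\,ds+A_t(\de\phi)=\phi(x)+M_t,
\end{equation}
where $M$ is a local martingale with $M_0=0$.

Now let $V(x)=C_0+\jb{x}^p$, so that $V\in\TT$. By (\ref{eq3.4}) and (\ref{eq2.2}) we can fix $C_0>0$ so large that
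\begin{equation}
\label{eq3.7}
(\lambda-L)V\ge c\jb{\cdot}^p\quad\mbox{on }\BR^d,\qquad\de V\ge c\jb{\cdot}^{p-1}\quad\mbox{on }D^c.
\end{equation}

\begin{proposition}
\label{prop3.1}
For all $x\in\BR^d$, $n\le\infty$ and $\phi\in\TT$,
\begin{gather}
\label{eq3.8}
\mu^x_n(\jb{\cdot}^p)+\beta^x_n(\jb{\cdot}^{p-1})\le CV(x),\\
\label{eq3.9}
\phi(x)=\mu^x_n((\lambda-L)\phi)+\beta^x_n(\de\phi).
\end{gather}
In particular, $\beta^x_n(1)\le CV(x)$.
\end{proposition}
\begin{proof}
For $\phi=V$ the three terms on the left of (\ref{eq3.6}) are nonnegative. Thus $V(x)+M$ is a nonnegative local martingale, and its expectation is at most $V(x)$. Letting $t\to\infty$ and using (\ref{eq3.7}) gives (\ref{eq3.8}).

If $\phi\in C^2_c$, the left side of (\ref{eq3.6}) is bounded by a multiple of the integrable variable $1+A_\infty(1)$. So $M$ is a uniformly integrable martingale, and (\ref{eq3.9}) follows on letting $t\to\infty$.

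For $\phi\in\TT$, apply this to $\phi_k=\chi(\cdot/k)\phi$, where $\chi\in C^\infty_c$ equals $1$ near $0$. The constants $C_{\phi_k}$ can be taken bounded in $k$, and $\phi_k,\nabla\phi_k,L\phi_k$ converge pointwise to $\phi,\nabla\phi,L\phi$. By (\ref{eq3.4}) and (\ref{eq3.8}), dominated convergence gives (\ref{eq3.9}).
\end{proof}

\subsection{Convergence of occupation measures}

\begin{proposition}
\label{prop3.2}
Let $x_k\to x$ in $\BR^d$, and let $n_k\in\BN$ converge to $n\in\BN\cup\{\infty\}$. Then $\mu^{x_k}_{n_k}\to\mu^x_n$ weakly.
\end{proposition}
\begin{proof}
It suffices to show that $X^{x_k,n_k}\to X^{x,n}$ in measure on $[0,T]\times\Omega$ for every $T$. If $n<\infty$, then $n_k=n$ for large $k$. The process $N$ cancels in the difference of two solutions, and Gronwall's lemma gives $E|X^{x_k,n}_t-X^{x,n}_t|^2\le e^{C_nt}|x_k-x|^2$.

Let $n=\infty$. Write $(X,K)=(X^{x,\infty},K^{x,\infty})$ and $(X',K')=(X^{y,m},K^{y,m})$, where $y\in\BR^d$ and $m\in\BN$. Fix $\ve\in(0,1]$, take $Q$ from Lemma \ref{lem2.2}, and put
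\[
\Phi(v,w)=|Q(v)-Q(w)|^2,\qquad\Phi\in C^2_b(\BR^{2d}).
\]
Let $\hat L$ be the operator on $\BR^{2d}$ defined like $L$, with diffusion coefficient $\binom{\sigma(v)}{\sigma(w)}$, drift $\binom{b(v)}{b(w)}$, and nonlocal part
\[
\int\big(\Phi(v+z,w+z)-\Phi(v,w)-z\cdot(\nabla_v+\nabla_w)\Phi(v,w)\fch_{\{|z|<1\}}\big)\,\nu(dz).
\]
Suppose that $v\in\bar D$ and $\rho(w)<\ve$. By Lemma \ref{lem2.2}(i), $\Phi$ agrees with $|v-w|^2$ near $(v,w)$, and $\Phi(v+z,w+z)\le|v-w|^2$ for all $z$. So the nonlocal part is nonpositive and, with the Hilbert--Schmidt norm,
\[
\hat L\Phi(v,w)\le\|\sigma(v)-\sigma(w)\|^2+2(v-w)\cdot(b(v)-b(w))\le C_1|v-w|^2.
\]
Put $\gamma=\lambda+C_1+1$, which does not depend on $\ve$. The function $\hat L\Phi$ is bounded, so we can include the case $\rho(w)\ge\ve$ by choosing $C_\ve$ large:
\begin{equation}
\label{eq3.10}
(\gamma-\hat L)\Phi(v,w)\ge|v-w|^2\wedge1-C_\ve\,\rho(w),\qquad v\in\bar D,\ w\in\BR^d.
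\end{equation}

Apply (\ref{eq3.5}) to the pair $(X,X')$. Since $K'$ is continuous, we obtain, as in (\ref{eq3.6}),
\[
e^{-\gamma t}\Phi(X_t,X'_t)+\int_0^te^{-\gamma s}(\gamma-\hat L)\Phi(X_s,X'_s)\,ds+B_t=\Phi(x,y)+M_t,
\]
where $M$ is a local martingale with $M_0=0$ and
\begin{align*}
B_t&=\int_{[0,t]}e^{-\gamma s}\int_0^1\de^v\Phi(X_s-\theta\Delta K_s,X'_s)\,d\theta\,d\|K\|_s\\
&\quad+\int_0^te^{-\gamma s}\de^w\Phi(X_s,X'_s)\,d\|K'\|_s.
\end{align*}
The superscript shows the variable in which $\de$ acts. By Lemma \ref{lem2.2}(ii), both $\de^v\Phi$ and $\de^w\Phi$ are bounded and at least $-C\ve$. As $\gamma\ge\lambda$, Proposition \ref{prop3.1} shows that $\sup_t|M_t|$ is integrable and that $EB_\infty\ge-C\ve(V(x)+V(y))$. Also $\mu^y_m(\rho)=\beta^y_m(1)/m\le CV(y)/m$ by (\ref{eq3.3}). Taking expectations and using (\ref{eq3.10}), we conclude that
\[
E\int_0^\infty e^{-\gamma t}\big(|X_t-X'_t|^2\wedge1\big)\,dt\le|x-y|^2+C\Big(\ve+\frac{C_\ve}{m}\Big)(V(x)+V(y)).
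\]
Now take $(y,m)=(x_k,n_k)$, let $k\to\infty$, and then let $\ve\to0$.
\end{proof}

\section{Neumann problem}
\label{sec4}

Our hypothesis on the data is
\begin{enumerate}
\item[(A4)] $f,g\in C(\BR^d)$, $|f|\le C\jb{\cdot}^p$ and $|g|\le C\jb{\cdot}^{p-1}$.
\end{enumerate}
By (\ref{eq3.7}) we can fix a constant $\Lambda$ such that
\begin{equation}
\label{eq4.1}
|f|\le\Lambda(\lambda-L)V\quad\mbox{on }\BR^d,\qquad|g|\le\Lambda\,\de V\quad\mbox{on }D^c.
\end{equation}

\subsection{Probabilistic solutions}

With $u_\infty=u$, formulas (\ref{eq1.3}) and (\ref{eq1.4}) both read
\begin{equation}
\label{eq4.2}
u_n(x)=\mu^x_n(f)+\beta^x_n(g),\qquad n\le\infty.
\end{equation}
For $n<\infty$ this is (\ref{eq3.3}). For $n=\infty$, substitute $s=\theta|\Delta K_t|$ at each jump of $K$:
\[
|\Delta K_t|\int_0^1g(X_t-\theta\Delta K_t)\,d\theta=g(X_t)|\Delta K_t|+\int_0^{|\Delta K_t|}\big(g(X_t-s\nn(X_t))-g(X_t)\big)\,ds.
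\]
By (\ref{eq4.1}) and (\ref{eq3.9}), the integrals converge absolutely and
\begin{equation}
\label{eq4.3}
|u_n|\le\Lambda V,\qquad n\le\infty.
\end{equation}

\begin{theorem}
\label{th4.1}
Under \mbox{\rm(A1)--(A4)}, the functions $u$ and $u_n$ given by \eqref{eq1.3} and \eqref{eq1.4} are continuous on $\BR^d$, and $u_n\to u$ uniformly on compact sets.
\end{theorem}
\begin{proof}
Let $x_k\to x$ and $n_k\to n$ be as in Proposition \ref{prop3.2}. Write $\mu_k,\beta_k$ for the measures belonging to $(x_k,n_k)$, and $\mu,\beta$ for those belonging to $(x,n)$. We show that
\begin{equation}
\label{eq4.4}
u_{n_k}(x_k)\to u_n(x).
\end{equation}
If $\phi\in C^2_c$, then $(\lambda-L)\phi$ is bounded and continuous. By (\ref{eq3.9}) and Proposition \ref{prop3.2},
\[
\beta_k(\de\phi)=\phi(x_k)-\mu_k((\lambda-L)\phi)\to\phi(x)-\mu((\lambda-L)\phi)=\beta(\de\phi).
\]
The masses $\beta_k(1)$ are bounded, so Lemma \ref{lem2.1} gives $\beta_k(h)\to\beta(h)$ for all $h\in C_c(D^c)$. A nonnegative continuous function is an increasing limit of compactly supported ones. Hence
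\[
\liminf_{k\to\infty}\big(\mu_k(h_1)+\beta_k(h_2)\big)\ge\mu(h_1)+\beta(h_2)
\]
for all continuous $h_1,h_2\ge0$. By (\ref{eq4.1}) we may take $h_1=\Lambda(\lambda-L)V\pm f$ and $h_2=\Lambda\de V\pm g$. In view of (\ref{eq3.9}) and (\ref{eq4.2}), the inequality becomes
\[
\liminf_{k\to\infty}\big(\Lambda V(x_k)\pm u_{n_k}(x_k)\big)\ge\Lambda V(x)\pm u_n(x).
\]
The two signs together give (\ref{eq4.4}).

Constant sequences $n_k$ in (\ref{eq4.4}) show that $u_n$ is continuous for $n<\infty$. Constant sequences $x_k$ show that $u_n\to u$ pointwise. Given $x_k\to x$, we can therefore choose $n_k\ge k$ with $|u_{n_k}(x_k)-u(x_k)|\le1/k$, and (\ref{eq4.4}) yields $u(x_k)\to u(x)$. So $u$ is continuous. It follows that $u_{n_k}(x_k)-u(x_k)\to0$ whenever $x_k$ converges and $n_k\to\infty$, which is uniform convergence on compact sets.
\end{proof}

\subsection{Viscosity solutions}
\label{sec4.2}

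We use the definition of \cite{BGJ,RS}. Let $v\in C(\BR^d)$ satisfy $\int_{|z|\ge\delta}|v(x+z)|\,\nu(dz)<\infty$ for all $x$ and $\delta>0$. By (\ref{eq4.3}), this holds for $v=u_n$, $n\le\infty$. For $\varphi\in C^2(\BR^d)$ put
\begin{align*}
F^\delta[v,\varphi](x)&=\lambda v(x)-f(x)-\LL\varphi(x)\\
&\quad-\int_{|z|<\delta}\big(\varphi(x+z)-\varphi(x)-z\cdot\nabla\varphi(x)\fch_{\{|z|<1\}}\big)\,\nu(dz)\\
&\quad-\int_{|z|\ge\delta}\big(v(x+z)-v(x)-z\cdot\nabla\varphi(x)\fch_{\{|z|<1\}}\big)\,\nu(dz).
\end{align*}

\begin{definition}
\label{def4.2}
Consider all $\varphi\in C^2(\BR^d)$, $x\in\BR^d$ and $\delta>0$ such that $x$ maximizes $v-\varphi$ over $B(x,\delta)$, and write $F=F^\delta[v,\varphi](x)$. We call $v$ a viscosity subsolution of (\ref{eq1.2}) if in every such case
\begin{equation}
\label{eq4.5}
F+n\rho(x)(\de\varphi-g)(x)\le0,
\end{equation}
and a viscosity subsolution of (\ref{eq1.1}) if in every such case
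\begin{equation}
\label{eq4.6}
\begin{cases}
F\le0&\mbox{if }x\in D,\\
\min\big(F,(\de\varphi-g)(x)\big)\le0&\mbox{if }x\in\partial D,\\
(\de\varphi-g)(x)\le0&\mbox{if }x\notin\bar D.
\end{cases}
\end{equation}
We call $v$ a supersolution if $-v$ is a subsolution for the data $-f,-g$, and a viscosity solution if it is both.
\end{definition}

\begin{theorem}
\label{th4.3}
Under \mbox{\rm(A1)--(A4)}, $u_n$ is a viscosity solution of \eqref{eq1.2} for every $n\in\BN$, and $u$ is a viscosity solution of \eqref{eq1.1}.
\end{theorem}
\begin{proof}
Since (\ref{eq4.2}) is linear in $(f,g)$, it is enough to treat subsolutions.

{\em Step 1.} Let $v=u_n$, $n\le\infty$. We claim that it suffices to check (\ref{eq4.5}) or (\ref{eq4.6}) with $F=\lambda v(x)-L\phi(x)-f(x)$, for test functions $\phi\in C^2(\BR^d)$ such that
\begin{equation}
\label{eq4.7}
\phi(x)=v(x),\qquad\phi>v\ \mbox{ on }\BR^d\setminus\{x\},\qquad\phi=\Lambda V+1\ \mbox{ outside a compact set}.
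\end{equation}
Such $\phi$ belong to $\TT$. Let $\varphi,x,\delta$ be as in Definition \ref{def4.2}, normalized by $\varphi(x)=v(x)$. Take smooth functions $s_k$ with $v<s_k<v+1/k$. Take also $[0,1]$-valued cutoffs $\zeta_k\in C^\infty_c(\BR^d)$ and $\chi_k\in C^\infty_c(B(x,\delta))$ such that $\zeta_k\to1$ and $\chi_k\to\fch_{B(x,\delta)}$ pointwise, and $\chi_k=1$ on $B(x,\delta/2)$. Put
\[
\phi_k=\chi_k\big(\varphi+k^{-1}|\cdot-x|^4\big)+(1-\chi_k)\big(\zeta_ks_k+(1-\zeta_k)(\Lambda V+1)\big).
\]
By (\ref{eq4.3}), each $\phi_k$ satisfies (\ref{eq4.7}), and $\nabla\phi_k(x)=\nabla\varphi(x)$. The $\phi_k$ are bounded by a fixed multiple of $V$. They converge to $\varphi$ in $C^2(B(x,\delta/2))$, pointwise to $\varphi$ in $B(x,\delta)$, and pointwise to $v$ elsewhere. By dominated convergence, $\lambda v(x)-L\phi_k(x)-f(x)\to F^\delta[v,\varphi](x)$, which proves the claim.

{\em Step 2.} Let $n<\infty$ and $\phi\in\TT$, and suppose that $w=\phi-u_n$ has a global minimum at $y$. We show that
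\begin{equation}
\label{eq4.8}
\lambda u_n(y)-L\phi(y)-f(y)+n\rho(y)(\de\phi-g)(y)\le0.
\end{equation}
Adding a constant to $\phi$, we may assume that $w\ge0=w(y)$. The left side of (\ref{eq4.8}) is then $H(y)$, where $H=(\lambda-L)\phi-f+n\rho(\de\phi-g)$ is continuous. By (\ref{eq3.9}), (\ref{eq4.2}) and (\ref{eq3.3}), $w(z)=\mu^z_n(H)$ for all $z$. Suppose that $H(y)>0$, and let $\tau=1\wedge\inf\{t:H(X^{y,n}_t)\le0\}$. Then $\tau>0$ a.s., and the strong Markov property gives the contradiction
\[
0=w(y)=E\int_0^\tau e^{-\lambda t}H(X^{y,n}_t)\,dt+Ee^{-\lambda\tau}w(X^{y,n}_\tau)>0.
\]
This proves (\ref{eq4.8}). By Step 1, $u_n$ is a subsolution of (\ref{eq1.2}).

{\em Step 3.} Let $\phi$ satisfy (\ref{eq4.7}) with $v=u$. By (\ref{eq4.3}), $\phi-u_n\ge1$ outside a fixed compact set. So by Theorem \ref{th4.1}, for large $n$ the function $\phi-u_n$ has a global minimum point $x_n$, and $x_n\to x$. Take $y=x_n$ in (\ref{eq4.8}). The first three terms converge to $F=\lambda u(x)-L\phi(x)-f(x)$.

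If $x\in D$, the last term vanishes for large $n$, so $F\le0$. Suppose that $x\in D^c$ and $(\de\phi-g)(x)>0$. Then the last term is nonnegative for large $n$, so again $F\le0$. Moreover $x\in\partial D$, since otherwise that term would tend to $+\infty$. This is (\ref{eq4.6}).
\end{proof}

It remains to treat the case in which no moment of $\nu$ is assumed.

\begin{proposition}
\label{prop4.4}
If $f\in C_b(\BR^d)$ and $g=0$, then Theorems \ref{th4.1} and \ref{th4.3} hold under \mbox{\rm(A1)} and \mbox{\rm(A2)} alone.
\end{proposition}
\begin{proof}
For $R\ge1$, remove from $N$ the jumps larger than $R$, and let $u^R_n$, $n\le\infty$, be the resulting functions (\ref{eq4.2}). Theorem \ref{th4.1} applies to them. By pathwise uniqueness, the solutions of (\ref{eq3.1}) are unchanged before the first removed jump, which occurs at an exponential time of rate $q_R=\nu(\{|z|>R\})$. Hence
\[
\sup_{n\le\infty}\|u_n-u^R_n\|_\infty\le2\|f\|_\infty\lambda^{-2}q_R\to0\quad\mbox{as }R\to\infty,
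\]
and the conclusion of Theorem \ref{th4.1} carries over.

For $n<\infty$ and $\phi\in C^2_c+\BR$, identity (\ref{eq3.6}) holds without (A3) and its left side is bounded, so (\ref{eq3.9}) holds. The proof of Theorem \ref{th4.3} now applies with $\TT$ replaced by $C^2_c+\BR$, $V$ by $1$, and $\Lambda$ by $\|f\|_\infty/\lambda$.
\end{proof}

\end{document}
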